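# Defining relations for the orthogonal and symplectic centralizer algebras in finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molev and Olshanski showed that the centralizer of $\mathfrak g_K$ in $U(\mathfrak g_{M+K})$, for $\mathfrak g=\mathfrak o$ or $\mathfrak{sp}$, tends as $K\to\infty$ to the tensor product of a polynomial ring and a twisted Yangian. We determine these algebras before the limit is taken. For all $M$ and $K$ we give an explicit finite presentation of $U(\mathfrak{sp}_{M+K})^{Sp_K}$ and $U(\mathfrak o_{M+K})^{O_K}$ as truncated twisted Yangians. The relations say that suitably normalized Sklyanin minors are polynomials. For even $K$ we also describe the algebra of $SO_K$-invariants.

## 1. Introduction

Let $E=W\oplus V$ be an orthogonal decomposition of a complex vector space with a nondegenerate form, either symmetric ($\varepsilon=1$) or alternating ($\varepsilon=-1$). Put $M=\dim W\ge1$, $K=\dim V\ge 0$ and $N=M+K$. Let $\mathfrak g_E\supset\mathfrak g_V$ be the corresponding Lie algebras, and let $\Gamma=O(V)$ or $Sp(V)$. We study
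$$A=U(\mathfrak g_E)^\Gamma .$$

### Previous results

The main theorem of Molev and Olshanski [MO], announced in [O], identifies a projective limit of the centralizers, over even $K\to\infty$, with $\mathbb C[z_1,z_2,\dots]\otimes Y^\varepsilon(M)$. Here $Y^\varepsilon(M)$ is the twisted Yangian. They stress that the limit has a precise description "in contrast to" the centralizers themselves, and they single out $U(\mathfrak{sp}_{2n})^{\mathfrak{sp}_{2n-2}}$. Molev [M] gave a second construction through a quantum Sylvester theorem. In finite rank these works provide generators of $A$, but not all relations.

In type A, Moosavian and Zhou [MZ] identified a closely related finite-rank algebra with a truncated Yangian. Other truncations of twisted Yangians describe finite $W$-algebras [B, LPTTW] or are related to fixed loci in affine Grassmannian slices [LWW, BPT]. The defining ideal in [BPT] is described conditionally on a reducedness conjecture. To our knowledge, no presentation of $A$ for general $M,K$ was known.

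### Notation

Choose a basis adapted to $W\oplus V$. Let its Gram matrix $G$ be the identity if $\varepsilon=1$, and a sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $\varepsilon=-1$. We also write $G$ for its diagonal blocks.

The algebra $Y^\varepsilon(M)$ is generated by the coefficients of an $M\times M$ matrix $S(u)=G+\sum_{r\ge1}S^{(r)}u^{-r}$, subject to
$$
\begin{aligned}(u^2-v^2)[s_{ij}(u),s_{kl}(v)]={}&(u+v)\big(s_{kj}(u)s_{il}(v)-s_{kj}(v)s_{il}(u)\big)\\
&-(u-v)\big(s_{ik}(u)s_{jl}(v)-s_{ki}(v)s_{lj}(u)\big)\\
&+s_{ki}(u)s_{jl}(v)-s_{ki}(v)s_{jl}(u),\end{aligned}\tag{1}
$$
$$s_{ji}(-u)=\varepsilon s_{ij}(u)+\frac{s_{ij}(u)-s_{ij}(-u)}{2u}.\tag{2}$$

Let $\Lambda$ be the exterior algebra on $\xi_i,\eta_i$, $1\le i\le n$. The operators
$$e=\sum\xi_i\,\partial/\partial\eta_i,\qquad f=\sum\eta_i\,\partial/\partial\xi_i$$
generate $\mathfrak{sl}_2$. Let $\pi_j$ be the projection onto the isotypic component of spin $j$. By skew Howe duality, the part $\Lambda^{r,r}$ of bidegree $(r,r)$ is the sum of the $\pi_j\Lambda^{r,r}$ for $0\le j\le\min(r,n-r)$. Each summand is the irreducible $GL_n$-module of highest weight $(2^{r-j},1^{2j})$.

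For an $n\times n$ matrix $X(u)$ satisfying (1), put
$$\sigma(u)=\sum X_{ij}(u)\xi_i\eta_j,\qquad \alpha(u)=\sum X_{ij}(u)\xi_i\xi_j,\qquad \mathcal D(u)=\sigma(u)-\frac{\alpha(u)f}{2u-1},$$
$$X^{[r]}(u)=\frac1{r!}\,\mathcal D(u_1)\cdots\mathcal D(u_r)\,1,\qquad u_a=u+\tfrac{r+1}2-a.\tag{3}$$
The coefficients of the monomials $\xi_{i_1}\eta_{j_1}\cdots\xi_{i_r}\eta_{j_r}$ in (3) are the Sklyanin minors of $X$, with centred argument. This is the usual definition, with the products of $R$-matrices simplified as in [M, §2.1]. We write $\operatorname{Det}X(u)$ for the minor of size $n$.

Define the scalar functions
$$[u]_m=\prod_{a=1}^m\big(u+\tfrac{m+1}2-a\big),\qquad \beta_j(u)=\prod_{a=1}^j\big(u-\tfrac a2\big),$$
and
$$
\begin{array}{lll}
\theta_k(u)=1,&\mu_{k,j}(u)=\dfrac1{\beta_j(u)}&\text{if }\varepsilon=-1,\\[3mm]
\theta_k(u)=\dfrac{u+k/2}{u},\quad&\mu_{k,j}(u)=\dfrac{[u]_{j^*}}{u\,\beta_j(u)}\quad&\text{if }\varepsilon=1.
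\end{array}
$$
Here $j^*\in\{j,j+1\}$ is determined by $j^*\equiv k+1 \pmod 2$.

Let $B=\mathbb C[z_1,\dots,z_{\lfloor K/2\rfloor}]\otimes Y^\varepsilon(M)$, filtered by $\deg z_i=2i$ and $\deg s_{ij}^{(r)}=r$. Put
$$P(u)=u^K+z_1u^{K-2}+z_2u^{K-4}+\cdots,\qquad P_r(u)=\prod_{i=1}^{r-1}P\big(u-\tfrac r2+i\big),$$
$$L(u)=u^K\big(u+\tfrac\varepsilon2\big)S(u),\qquad \Phi_{r,j}(u)=\frac{\mu_{K+r,j}(u)}{\theta_r(u)P_r(u)}\;\pi_jL^{[r]}(u).$$
We expand $\Phi_{r,j}$ in $B((u^{-1}))\otimes\Lambda$. Its *negative coefficients* are the coefficients of $u^{-m}$, $m\ge1$, times monomials in $\xi,\eta$.

Finally, let $F_{ij}=\sum_k(E_{ik}G_{kj}-\varepsilon E_{jk}G_{ki})$ be the standard generators of $\mathfrak g_E$, and set
$$\ell(u)=\big(u+\tfrac\varepsilon2\big)G+F.$$
Let $P_V(u)$ be the polynomial over the centre of $U(\mathfrak g_V)$ whose Harish-Chandra image is $u^{K-2\lfloor K/2\rfloor}\prod_i(u^2-l_i^2)$, where $l=\lambda+\rho$. For an $N\times N$ matrix $X(u)$ write
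$$\widetilde X(u)=\big(X_{WW}-X_{WV}X_{VV}^{-1}X_{VW}\big)\big(u-\tfrac K2\big).$$

### Results

Put $\kappa=K$ if $\varepsilon=1$, and $\kappa=K/2$ if $\varepsilon=-1$.

**Theorem 1.** *The assignments $P(u)\mapsto P_V(u)$ and $L(u)\mapsto P_V(u+\frac12)\,\widetilde\ell(u)$ define a surjective homomorphism $\psi:B\to A$. Its kernel is generated, even as a left ideal, by the negative coefficients of*
$$\Phi_{r,j}(u),\qquad 1\le r\le\min(M,\kappa+1),\quad 0\le j\le\min(r,M-r).$$
*Moreover $\operatorname{gr}\ker\psi=\ker\operatorname{gr}\psi$.*

The homomorphism is, up to normalization, that of [M], and its surjectivity is a standard consequence of invariant theory. The description of the kernel is new.

The theorem gives a finite presentation. The relations with $r=1$ make $uL(u)$ a polynomial. Every other relation then says that a polynomial is divisible by a monic central polynomial. In the symplectic case the projections $\pi_j$ can be dropped.

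**Corollary 2.** *The algebra $U(\mathfrak{sp}_{M+K})^{\mathfrak{sp}_K}$ is generated by central elements $z_1,\dots,z_{K/2}$ and the coefficients of*
$$L(u)=L_+(u)+\big(u-\tfrac12\big)L_-(u).$$
*Here $L_+$ is symmetric, $L_-=Gu^K+\cdots$ is skew-symmetric, and both are even polynomials of degree at most $K$. The defining relations are (1) for $L$, and divisibility of all $r\times r$ Sklyanin minors of $L$ by $P_r(u)$ for $2\le r\le\min(M,K/2+1)$.*

For example, for $U(\mathfrak{sp}_{2n})^{\mathfrak{sp}_{2n-2}}$ the only relation besides (1) is that $P(u)$ divides
$$L_{11}(u_1)L_{22}(u_2)-L_{21}(u_1)L_{12}(u_2)+\frac{\big(L_{12}(u_1)-L_{21}(u_1)\big)L_{12}(u_2)}{2u},\qquad u_{1,2}=u\pm\tfrac12.\tag{4}$$

We also obtain the exact range of the stability that underlies [MO].

**Corollary 3.** *The map $\psi$ is bijective on the filtration pieces of degree at most $K+1$. If $M\ge2$, it is not injective in degree $K+2$.*

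The orthogonal centralizers constructed in [MO, §4] are the algebras $A'=U(\mathfrak o_N)^{\mathfrak o_K}$ with $K$ even. For $K\ge2$ they are larger than $A$. They contain the central Pfaffian $p\in U(\mathfrak o_K)$, which we normalize by $p^2=P_V(0)$. From now on we use the same letters for elements of $B$ and their images in $A$.

**Theorem 4.** *Let $\varepsilon=1$ and let $K\ge2$ be even. Inside $A'[p^{-1}]$ one has $A'=A\oplus p^{-1}J$, where*
$$J=\{a\in A: a^2\in P(0)A\}.$$
*The set $J$ is the ideal of $A$ generated by $P(0)$ and the coefficients of $\Phi_{j,j}(j/2)$ for $1\le j\le M/2$.*

Thus every term of the projective systems of types B, C, D in [MO] is determined. For odd $K$ we treat only the $O_K$-invariants.

Our use of two families of exterior variables follows Itoh and Umeda [IU]. The divisibility by $\beta_j$ was suggested by [KNV]. The first step of Section 5 is the polarization method of Procesi [Pr].

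## 2. Known facts

Call a matrix series $G+O(u^{-1})$ over an algebra a *solution* if it satisfies (1) and (2). The following facts are stated in [MO, 4.12–4.15] for a split form; see also [MNO]. They transfer to our conventions by $S=S_{\mathrm{MO}}G$, followed by a congruence $S\mapsto CSC^t$.

* **(F1)** The matrix $\ell(u)/(u+\varepsilon/2)$ is a solution [MO, (4.13.1)].
* **(F2)** If $S$ is an $n\times n$ solution, then $\zeta(u)S(-u-n/2)^{-1}$ is a solution for $G^{-1}$, for some $\zeta=1+O(u^{-1})$ with coefficients in the centre of the algebra generated by $S$ [MO, (4.14.6–7)].
* **(F3)** For a solution $S$, the series $\operatorname{Det}S(u)$ is an even series times a scalar series that does not depend on $S$ [MO, 4.12].
* **(F4)** $\operatorname{Det}\ell_{VV}(u)=\theta_K(u)P_V(u)$. This is [MO, (4.13.2)] after centring the argument and clearing denominators.
* **(F5)** The algebra $\operatorname{gr}Y^\varepsilon(M)$ is the commutative algebra on the coefficients of $\bar S(u)$, with the sole relation $\bar S^t(-u)=\varepsilon\bar S(u)$. This is the PBW theorem [MNO, Remark 3.14].

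We also use the fundamental theorems for vector invariants [GW]. The $\Gamma$-invariants of several vectors are generated by inner products. The relations are generated by the $(K+1)$-minors of the Gram matrix if $\varepsilon=1$, and by its $(K+2)$-Pfaffians if $\varepsilon=-1$. The $SO(V)$-invariants require the determinants of $K$ vectors as further generators.

## 3. Sylvester's identity and the homomorphism

Let $\Lambda_E$ and $\Lambda_W$ be the exterior algebras above for $E$ and $W$. For $Z\in\Lambda_E$, let $\langle Z\rangle_V\in\Lambda_W$ be the coefficient of $\prod_{v\in V}\xi_v\eta_v$. Here "$v\in V$" refers to basis indices. This operation commutes with $e$, $f$ and $\pi_j$.

The cases $r=1$ and $r=M$ of the next lemma appear in [M, §2.2] for even $M$. We need all minors.

**Lemma 5.** *If $X(u)$ satisfies (1) and $X_{VV}(u)$ is invertible, then for $r\ge 0$*
$$\langle X^{[K+r]}(u)\rangle_V=\operatorname{Det}X_{VV}\big(u+\tfrac r2\big)\;\widetilde X^{[r]}(u).$$

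*Proof.* Put $\partial_j=\partial/\partial\xi_j$, $a_j=\sum_iX_{ij}\xi_i$, $b_j=\sum_iX_{ji}\xi_i$, and
$$C_j(u)=a_j(u)+\frac{\alpha(u)\partial_j}{2u-1}.$$
Then $\mathcal D=\sum_jC_j\eta_j$. We first show that
$$C_j(u)C_l(u-1)=-C_l(u)C_j(u-1).\tag{5}$$

Write $u'=u-1$. Relation (1) at $v=u'$ shows that
$$n_{jl}=a_j(u)a_l(u')+\frac{\alpha(u)X_{jl}(u')}{2u-1}$$
is skew in $j,l$. The identity $\sum_l(n_{jl}+n_{lj})\xi_l=0$ can be written as
$$a_j(u)\alpha(u')+\frac{\alpha(u)(b_j-a_j)(u')}{2u-1}=\frac{2u'-1}{2u-1}\,\alpha(u)a_j(u').$$
Since $\partial_j\alpha=b_j-a_j$, we obtain
$$C_j(u)C_l(u')=n_{jl}+\frac{\alpha(u)\big(a_j(u')\partial_l-a_l(u')\partial_j\big)}{2u-1}+\frac{\alpha(u)\alpha(u')\partial_j\partial_l}{(2u-1)(2u'-1)}.$$
This proves (5).

Let $v_1,\dots,v_K$ be the indices of $V$, and put $\Psi=C_{v_1}(w+K)\cdots C_{v_K}(w+1)$. By (5), $\Psi$ kills the image of $C_v(w)$ for each $v\in V$. Write $\equiv$ for congruence modulo the sum of these images.

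Let $Z$ involve no $\xi_v$ with $v\in V$. Then $a_v(w)Z=C_v(w)Z\equiv0$. For $j\in W$ we have
$$a_j(w)=\sum_va_v(w)\big(X_{VV}^{-1}X_{VW}\big)_{vj}(w)+\widetilde a_j\big(w+\tfrac K2\big),$$
so $a_j(w)Z\equiv\widetilde a_j(w+\frac K2)Z$. Also, $C_v(w)\xi_vZ\equiv0$ gives $a_v(w)\xi_vZ\equiv-\alpha(w)Z/(2w-1)$.

Substitute both congruences into $\alpha=\sum_va_v\xi_v+\sum_{j\in W}a_j\xi_j$. The result is
$$\frac{\alpha(w)Z}{2w-1}\equiv\frac{\widetilde\alpha(w+K/2)Z}{2w+K-1}.$$
Hence $\Psi C_j(w)Z=\Psi\widetilde C_j(w+\frac K2)Z$.

Now consider $C_{v_1}\cdots C_{v_K}C_{j_1}\cdots C_{j_r}1$, with arguments decreasing by one. By (5) we may move the block of $V$-indices next to $C_{j_r}$, replace that factor by $\widetilde C_{j_r}$, and move the block back. Repeat this for $j_{r-1},\dots,j_1$.

No $C_v$ lowers the degree in the $\xi_j$, $j\in W$. So only the entries of $X_{VV}$ contribute to the coefficient of $\xi_{v_1}\cdots\xi_{v_K}$ produced by the $V$-block, and they give $\operatorname{Det}X_{VV}(u+\frac r2)$. ∎

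For the rest of this section and in Section 4, put $P=P_V$, $L(u)=P(u+\frac12)\widetilde\ell(u)$ and $S(u)=L(u)/\big(u^K(u+\frac\varepsilon2)\big)$. Their coefficients lie in $A$, and those of $P$ are central there. Hence $L^{[r]}=P(u+\frac r2)P_r(u)\,\widetilde\ell^{\,[r]}$. Lemma 5, (F4) and the identity $\theta_K(u+\frac r2)\theta_r(u)=\theta_{K+r}(u)$ give
$$\frac{L^{[r]}(u)}{\theta_r(u)P_r(u)}=\frac{\langle\ell^{[K+r]}(u)\rangle_V}{\theta_{K+r}(u)}\qquad(r\ge1).\tag{6}$$

**Lemma 6.** *The matrix $S(u)$ is a solution. Hence $\psi$ is a well-defined filtered homomorphism.*

*Proof.* Apply (F2) to the solution (F1), take the $WW$ block, and apply (F2) again. By the formula for a block of an inverse matrix, $S=\varphi S'$, where $S'$ is a solution and $\varphi=1+O(u^{-1})$. The coefficients of $\varphi$ commute with each other and with those of $S'$. It suffices to show that $\varphi$ is even.

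By (6) with $r=M$ and (F4) for $E$,
$$P_M(u)P_E(u)=\prod_{a=1}^Mu_a^K\varphi(u_a)\cdot\frac{\operatorname{Det}\big((u+\frac\varepsilon2)S'(u)\big)}{\theta_M(u)}.$$
The last factor has parity $(-1)^M$. Indeed, (F3) reduces this to $S'=G$, where it follows from (F4) in the trivial representation. The left side has parity $(-1)^{KM+M}$. Therefore $\prod_a\varphi(u_a)$ is even.

So $\chi(u)=\varphi(u)/\varphi(-u)$ satisfies $\prod_a\chi(u_a)=1$. Considering the first nonzero coefficient of $\chi-1$ shows that $\chi=1$. ∎

## 4. The relations hold

**Proposition 7.** *The function $T_{k,j}(u)=\mu_{k,j}(u)\,\pi_j\ell^{[k]}(u)/\theta_k(u)$ is a polynomial in $u$. If $\varepsilon=-1$, it is even.*

By (6), $\psi(\Phi_{r,j})=\langle T_{K+r,j}\rangle_V$. So the proposition shows that the negative coefficients of every $\Phi_{r,j}$ lie in $\ker\psi$.

### The symplectic case

Put
$$\tau=\sum G_{ij}\xi_i\eta_j,\qquad\Omega=\sum F_{ij}\xi_i\eta_j,\qquad\varrho=e\tau,\qquad q=\tau^2-\varrho\cdot(f\tau).$$
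These elements commute. Since $F$ is symmetric, $e$ and $f$ kill $\Omega$. They also kill $q$, and we have $e\varrho=0$ and $f\varrho=2\tau$. On polynomials in $\tau,\Omega,q$, with $\partial=\partial/\partial\tau$, it follows that
$$e^j=\varrho^j\partial^j,\qquad fe=\partial(\tau^2-q)\partial,\qquad \mathcal D(w)=\Omega+(w-\tfrac12)\tau-\tfrac12(\tau^2-q)\partial .$$
So $\ell^{[k]}(u)$ is the value of a universal polynomial $y_k(u)\in\mathbb C[u,\tau,\Omega,q]$, defined by $y_0=1$ and
$$k\,y_k(u)=\mathcal D\big(u+\tfrac{k-1}2\big)\,y_{k-1}\big(u-\tfrac12\big).$$

We have $\partial\mathcal D(w)=\mathcal D(w-1)\partial+w-\frac12$. Induction on $k$ gives $\partial y_k(u)=(u-\frac12)y_{k-1}(u-\frac12)$, because $(k-1)(u-1)+u+\frac k2-1=k(u-\frac12)$. Hence
$$\partial^jy_k(u)=\beta_j(u)\,y_{k-j}\big(u-\tfrac j2\big).\tag{7}$$
Thus $e^j\ell^{[k]}/\beta_j$ is a polynomial. The operator $e^j$ commutes with $\pi_j$ and is injective on $\pi_j\Lambda^{k,k}$. So $T_{k,j}$ is a polynomial.

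For evenness, use homogeneity to set $q=1$, and treat $u$ and $\Omega$ as numbers. Then $fe$ is the Legendre operator, so $\pi_j$ takes the $j$th Legendre component in $\tau$. By Rodrigues' formula and (7), its coefficient divided by $\beta_j(u)$ is a constant times
$$\int_{-1}^1(1-\tau^2)^j\,y_{k-j}\big(u-\tfrac j2\big)\,d\tau.$$
With $\varpi=\big(\frac{1+\tau}{1-\tau}\big)^\Omega$ we have the operator identity
$$\mathcal D\big(x+\tfrac12\big)=\tfrac12(1-\tau^2)^{x+1}\varpi^{-1}\circ\partial\circ\varpi\,(1-\tau^2)^{-x}.$$
So the integral is a constant times
$$\int_{-1}^1(1-\tau^2)^{k/2+u}\varpi^{-1}\,\partial^{k-j}\big[(1-\tau^2)^{k/2-u}\varpi\big]\,d\tau .$$
Integrate by parts $k-j$ times. The boundary terms vanish, being polynomials divisible by $(1-\tau^2)^{j+1}$. The substitution $\tau\mapsto-\tau$ then gives the same integral with $-u$ in place of $u$. So $T_{k,j}$ is even.

### The orthogonal case

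**Step 1.** *If $K$ is even, then $L(u)$ is a polynomial, its skew part is even, and its symmetric part vanishes at $u=-\frac12$. If $K$ is odd, the skew part of $L(u)$ is $(u^2-\frac14)/u$ times a polynomial.*

Let $K^+$ be the even number among $K$ and $K+1$. Formula (6) with $r=1$, Lemma 5 with $r=0$, and (F4) give $u^{K+1}s_{11}(u)=P_{V\oplus\mathbb Cw_1}(u)$, where $w_1$ is the first basis vector of $W$. So $u^{K^+}s_{11}(u)$ is a polynomial. Since $w_1$ may be any unit vector, $u^{K^+}$ times the symmetric part of $S$ is a polynomial.

Take $(i,j,k,l)=(1,1,1,2)$ in (1) and compare the coefficients of $v^0$. Since $s_{11}^{(1)}=0$, we get
$$(u+1)s_{12}(u)-u\,s_{21}(u)=[s_{11}(u),s_{12}^{(2)}]+2s_{11}(u)s_{12}^{(1)}.$$
Hence $u^{K^+}(2u+1)$ times the skew part of $S$ is a polynomial. By (2) it is even. This settles the case of even $K$.

For odd $K$ it shows that the skew part of $L$ is odd and equals a polynomial divided by $u$. By (3), the poles of $\ell^{[K+1]}$ are then integers. So (6) gives $L(-\frac12)=0$, and the skew part vanishes at $u=\pm\frac12$.

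**Step 2.** If $Z$ has $\mathfrak{sl}_2$-weight zero, then $e^mfZ=fe^mZ+m(m-1)e^{m-1}Z$. Also $e\sigma=\alpha$ and $e\alpha=0$. Therefore
$$e^m\mathcal D(w)Z=\mathcal D(w)e^mZ+\frac{m(2w-m)}{2w-1}\,\alpha(w)e^{m-1}Z .$$
Since $e^m$ kills $\Lambda^{m-1,m-1}$, induction gives, for any $X$,
$$e^jX^{[j]}(u)=\frac{\beta_j(u)}{[u-\frac12]_j}\;\alpha\big(u+\tfrac{j-1}2\big)\cdots\alpha\big(u-\tfrac{j-1}2\big).\tag{8}$$

**Step 3.** Fix $j\le\min(k,N-k)$. Let $V'$ be the span of the first $k-j$ basis vectors of $E$, and let $I$ be the set of the next $2j$ indices. For $Z\in\Lambda_E^{k,k}$, let $\lambda(Z)$ be the coefficient of $\prod_{i\in I}\xi_i$ in $e^j\langle Z\rangle_{V'}$.

Then $\lambda=\lambda\circ\pi_j\neq0$. By its weight, $\lambda$ is an extreme weight vector in the dual of the irreducible $GL(E)$-module $\pi_j\Lambda_E^{k,k}$. By Gram–Schmidt, the product of $O(E)$ and the triangular subgroup is dense in $GL(E)$. So the $O(E)$-orbit of $\lambda$ spans this dual. Since $T_{k,j}$ is $O(E)$-invariant, it suffices to show that $\lambda(T_{k,j})$ is a polynomial.

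If $j=0$, then $\lambda(T_{k,0})$ equals $P_{V'}(u)$ for even $k$ and $P_{V'}(u)/u$ for odd $k$. Both are polynomials.

Let $j\ge1$, and let $L,P,\alpha$ now refer to $V'$. Since $(u+\frac j2)[u-\frac12]_j=[u]_{j+1}$, formulas (6) and (8) give
$$P_j(u)\,e^j\langle T_{k,j}(u)\rangle_{V'}=\frac{[u]_{j^*}}{[u]_{j+1}}\;\alpha\big(u+\tfrac{j-1}2\big)\cdots\alpha\big(u-\tfrac{j-1}2\big).\tag{9}$$

If $k-j$ is even, then $j^*=j+1$, and the right side is a polynomial by Step 1. Put $P^\circ=P$ in this case.

If $k-j$ is odd, then $j^*=j$. Write $P=uP^\circ$, so that $P_j=[u]_{j-1}P^\circ_j$. By Step 1, the product of the $\alpha$'s is a polynomial times
$$\frac{[u-\frac12]_j\,[u+\frac12]_j}{[u]_j}=\frac{[u]_{j+1}[u]_{j-1}}{[u]_j}.$$

In both cases $P_j^\circ(u)\lambda(T_{k,j}(u))$ is a polynomial. Now $\lambda(T_{k,j})$ is a rational function with a scalar denominator. Also $P^\circ_j(u_0)\ne0$ for every $u_0\in\mathbb C$, as its Harish-Chandra image shows. Since $U(\mathfrak g_E)$ is a domain, $\lambda(T_{k,j})$ has no pole. ∎

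## 5. The commutative relations

Let $R(V)$ be the algebra of $\Gamma$-invariant polynomials in $d\in\mathfrak g_V$ and $c_1,\dots,c_M\in V$. Let $\mathcal F$ be the commutative algebra on symbols $p_2,p_4,\dots$ and $m_{ij}^{(k)}$, $k\ge0$, subject only to $m_{ji}^{(k)}=\varepsilon(-1)^km_{ij}^{(k)}$. Grade it by $\deg p_k=k$ and $\deg m^{(k)}_{ij}=k+2$. The map
$$\mathcal F\to R(V),\qquad p_k\mapsto\operatorname{tr}d^k,\quad m^{(k)}_{ij}\mapsto\langle c_i,d^kc_j\rangle,$$
is onto by the first fundamental theorem. It is bijective in any given degree once $\dim V$ is large; compare [MO, 4.9–4.10]. Put
$$\bar P(u)=u^K\exp\Big(-\sum_k\frac{p_k}{ku^k}\Big),\qquad m_{ij}(u)=\sum_km^{(k)}_{ij}u^{-k-1},$$
$$\Delta_r(u;\xi,\eta)=\frac{\bar P(u)}{r!}\Big(\sum m_{ij}(u)\xi_i\eta_j\Big)^r .$$

**Proposition 8.** *Let $\mathfrak a\subset\mathcal F$ be the ideal generated by the negative coefficients, for $0\le r\le\kappa+1$, of*
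$$\Delta_r(u;\xi,\eta)\quad\text{if }\varepsilon=1,\qquad\qquad\Delta_r(u;\xi,\eta+\xi/u)\quad\text{if }\varepsilon=-1.$$
*Then $\mathfrak a$ contains the kernel of $\mathcal F\to R(V)$. In degrees at most $K+1$, the generators with $r=0$ suffice.*

*Proof.* **Step 1: a generating function for the relations.** Let $H$ be a symplectic plane if $\varepsilon=1$, and the line $\mathbb C$ with its standard form if $\varepsilon=-1$. Put $h=\dim H$, so that $\kappa=hK/2$.

Let $\phi$ be a multihomogeneous element of the kernel. Choose a nondegenerate space $\widehat V\supset V$ so large that $\mathcal F\to R(\widehat V)$ is bijective in degrees at most $\deg\phi$. The space $\widehat V\otimes H$ has a symplectic form $\omega$. Define
$$\mathbb E(x_1\wedge\dots\wedge x_{2n})=\operatorname{Pf}[\omega(x_a,x_b)].$$
Identify bivectors with self-adjoint operators by sending $x\wedge y$ to $z\mapsto\omega(z,y)x+\omega(x,z)y$.

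Polarize $\phi$ fully. Substitute for each copy of $d$ the element of $\mathfrak g_{\widehat V}$ determined by a new pair of vectors. This gives a multilinear vector invariant that vanishes on $V$. By the second fundamental theorem, it is a sum of Gram minors or Gram Pfaffians times monomials in inner products, with each vector occurring once in each term. In both cases the minor or Pfaffian is a value of $\mathbb E$ on $2\kappa+2$ vectors of $\widehat V\otimes H$.

To recover $\phi$, substitute the tensor $d$ for each new pair and restore the $c_i$. The inner products link these tensors into chains and loops. Those not attached to $\mathbb E$ give factors $p_k$ and $m^{(k)}_{ij}$. A chain attached at one end gives a vector $d^kc_i$. A chain attached at both ends gives a tensor $d^k$ with $k\ge1$. So $\phi$ lies in the ideal generated by elements
$$\mathbb E\big(Q_1(d)\wedge\dots\wedge Q_n(d)\wedge v_1\wedge\dots\wedge v_{2s}\big),\qquad n+s=\kappa+1.\tag{10}$$
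Here $v_a=\sum_iv_{ai}(d)c_i$ with $v_{ai}(x)\in H[x]$. Each $Q_b(x)\in x\operatorname{End}(H)[x]$ satisfies $Q_b(x)^*=Q_b(-x)$.

Every $Q_b$ vanishes to order at least $2/h$ at $x=0$. So for $s\ge1$, all terms of (10) have degree at least $2n/h+2s\ge K+2$. It remains to show that (10) lies in $\mathfrak a$, using only the generators with $r\le s$.

By polarization we may take all $Q_b$ equal to a single generic $Q$ of a large even degree $D>2\max\deg v_{ai}$. The functional $\mathbb E$ is a Gaussian Berezin integral. Wick's formula for such integrals [CSS, Appendix A] gives
$$
\begin{aligned}
Z(t)&:=\sum_{n\ge0}\frac{t^{\kappa-n-s}}{n!}\,\mathbb E\big(Q(d)^{\wedge n}\wedge v_1\wedge\dots\wedge v_{2s}\big)\\
&=t^\kappa\det\big(1+Q(d)/t\big)^{1/2}\operatorname{Pf}\big[\omega\big(v_a,(t+Q(d))^{-1}v_b\big)\big].
\end{aligned}\tag{11}
$$
We expand in $d$ and read (11) in the graded completion of $\mathcal F/\mathfrak a$. Each graded component of $Z(t)$ is a Laurent polynomial in $t$ with values in a finite-dimensional space. Up to a nonzero factor, (10) is the coefficient of $t^{-1}$. So it suffices to show that each graded component of $Z(t)$ is **bounded as $t\to0$**.

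**Step 2: factorization.** The polynomial $\delta_t(x)=\det_H(t+Q(x))$ is even, its leading coefficient does not depend on $t$, and $\delta_t(0)=t^h$.

For generic $Q$, the leading coefficient of $Q$ is invertible and $\delta_0(x)/x^2$ has simple nonzero roots. This is clear for $h=1$. For $h=2$ it is an open condition, satisfied by $Q=\operatorname{diag}(g(x),g(-x))$ with $g\in x\mathbb C[x]$ generic of degree $D$.

Thus for small $t\ne0$ the roots $\pm x_\nu$ of $\delta_t$ are simple and nonzero. We number them so that $x_1\to0$ and the other roots tend to distinct nonzero limits. We have
$$\delta_t(x)=t^h\prod_\nu(1-x^2/x_\nu^2),\qquad t^h\Big/\prod_\nu x_\nu^2=\text{const}\ne0 .$$
In particular $|x_1|\asymp|t|^{h/2}$. Moreover,
$$t^\kappa\det\big(1+Q(d)/t\big)^{1/2}=\gamma(t)\prod_\nu\bar P(x_\nu),$$
where $\gamma(t)=t^\kappa\prod_\nu x_\nu^{-K}$ has constant modulus.

Put
$$\mathcal N_\nu=-\operatorname*{Res}_{x=x_\nu}(t+Q(x))^{-1}=-\frac{\operatorname{adj}(t+Q(x_\nu))}{\delta_t'(x_\nu)} .$$
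This operator has rank at most one. The rational functions $\big(v_{ai}(-x),(t+Q(x))^{-1}v_{bj}(x)\big)_H$ vanish at infinity. Expand them in partial fractions and substitute $x=d$. The pole $x_\nu$ contributes
$$\sum_{i,j}m_{ij}(x_\nu)\,\big(v_{ai}(-x_\nu),\mathcal N_\nu v_{bj}(x_\nu)\big)_H$$
to the $(a,b)$ entry of the matrix in (11). Since $Q(x)^*=Q(-x)$, the pole $-x_\nu$ contributes the negative of the transposed matrix.

Write $(y,\mathcal N_\nu y')_H=\lambda_\nu(y)\lambda'_\nu(y')$ with linear forms $\lambda_\nu,\lambda'_\nu$. Take new exterior variables $\zeta_1,\dots,\zeta_{2s}$, and put
$$\xi_i^\nu=\sum_a\lambda_\nu\big(v_{ai}(-x_\nu)\big)\zeta_a,\qquad\eta^\nu_i=\sum_a\lambda'_\nu\big(v_{ai}(x_\nu)\big)\zeta_a .$$
For a skew matrix $C$, the Pfaffian is the coefficient of $\zeta_1\cdots\zeta_{2s}$ in $\exp\big(\frac12\sum C_{ab}\zeta_a\zeta_b\big)$. Hence $Z(t)$ is the coefficient of $\zeta_1\cdots\zeta_{2s}$ in
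$$\gamma(t)\prod_\nu\ \sum_{r\le s}\Delta_r(x_\nu;\xi^\nu,\eta^\nu).\tag{12}$$

**Step 3: boundedness.** The factors of (12) with $\nu\ne1$ are bounded. For $\nu=1$, note that $|\delta'_t(x_1)|\asymp|x_1|$.

Let $\varepsilon=1$. Then $\operatorname{adj}(t+Q(x_1))=O(x_1)$, so $\mathcal N_1$ is bounded. We may therefore choose $\xi^1$ and $\eta^1$ bounded. Modulo $\mathfrak a$, each $\Delta_r$ in (12) is a polynomial in $u$. So the factor is bounded.

Let $\varepsilon=-1$. Then the scalar $x_1\mathcal N_1$ is bounded. Choose $\lambda_1=1$ and $\lambda_1'=\mathcal N_1$. Then
$$\eta^1=x_1\mathcal N_1\Big(\eta'+\frac{\xi^1}{x_1}\Big),\qquad \eta'_i=\sum_a\frac{v_{ai}(x_1)-v_{ai}(-x_1)}{x_1}\,\zeta_a,$$
and $\xi^1,\eta'$ are bounded. Modulo $\mathfrak a$, the series $\Delta_r(u;\xi,\eta+\xi/u)$ is a polynomial in $u$. So the factor is bounded in this case too. ∎

## 6. Proofs of Theorem 1 and the corollaries

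*Proof of Theorem 1.* Give $u$ degree one, and use bars for symbols. Since $\Gamma$ is reductive, $\operatorname{gr}A=S(\mathfrak g_E)^\Gamma$. Put $\mathbf a=\bar F_{WW}$ and $d=-G^{-1}\bar F_{VV}$, and let $c_1,\dots,c_M$ be the columns of $G^{-1}\bar F_{VW}$. Then $\operatorname{gr}A=\mathbb C[\mathbf a]\otimes R(V)$. In this algebra $\bar P(u)=\det(u-d)$ and
$$\bar L(u)=\bar P(u)\big(uG+\mathbf a+m(u)\big).\tag{13}$$

In $\operatorname{gr}B$ we use (13) to define $\mathbf a$ and $m(u)$. This is a triangular change of generators. By (F5) it gives $\operatorname{gr}B=\mathbb C[\mathbf a]\otimes\mathcal F/\mathfrak a_0$, where $\mathfrak a_0$ is generated by the negative coefficients of $\Delta_0=\bar P$. The map $\operatorname{gr}\psi$ is induced by $\mathcal F\to R(V)$. In particular, $\operatorname{gr}\psi$ and $\psi$ are onto.

Let $\mathcal I$ be the left ideal described in the theorem. By Proposition 7, $\mathcal I\subset\ker\psi$. Put
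$$g=\sum(uG+\mathbf a)_{ij}\xi_i\eta_j,\qquad\Theta_r=\sum_{i=0}^r\frac{g^i}{i!}\,\Delta_{r-i}.$$
The second term of $\mathcal D(u)$ has lower degree than the first. So the symbol of $\Phi_{r,j}$ is $u^{\deg\mu_{K+r,j}}\pi_j\Theta_r$.

The negative coefficients of these symbols lie in $\operatorname{gr}\mathcal I$, which is an ideal because $\operatorname{gr}B$ is commutative. Work modulo this ideal, with $r\le\min(M,\kappa+1)$. Note that $\Delta_r=0$ for $r>M$, and that
$$\Delta_r=\sum_{i=0}^r\frac{(-g)^i}{i!}\,\Theta_{r-i}.\tag{14}$$

If $\varepsilon=1$, then $\deg\mu_{K+r,j}\in\{0,-1\}$. So the $\Theta_r$ are polynomials, and by (14) so are the $\Delta_r$.

If $\varepsilon=-1$, then $u^{-j}\pi_j\Theta_r$ is a polynomial. The substitution $\eta\mapsto\eta+\xi/u$ is the algebra automorphism $\exp(e/u)$. Since $e^{j+1}\pi_j\Theta_r=0$, the series $\exp(e/u)\Theta_r$ is a polynomial. Since $\mathbf a$ is symmetric, $\exp(e/u)g$ is a polynomial as well. By (14), so is $\exp(e/u)\Delta_r$.

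In both cases Proposition 8 gives
$$\ker\operatorname{gr}\psi\subset\operatorname{gr}\mathcal I\subset\operatorname{gr}\ker\psi\subset\ker\operatorname{gr}\psi .$$
So these ideals coincide. Induction on the degree now gives $\mathcal I=\ker\psi$. ∎

*Proof of Corollary 3.* By the last assertion of Proposition 8, $\operatorname{gr}\psi$ is bijective in degrees at most $K+1$. If $M\ge2$, the coefficient of $u^{-1}$ in $\bar P(u)m_{12}(u)$ is a nonzero element of $\operatorname{gr}B$ of degree $K+2$. By the Cayley–Hamilton theorem it lies in $\ker\operatorname{gr}\psi=\operatorname{gr}\ker\psi$. ∎

*Proof of Corollary 2.* We first show that $\Phi_{r,j}$ is even already in $B$. Up to the invertible even factor $[u]_r^K/P_r(u)$, it equals
$$\beta_j(u)^{-1}\,\pi_j\big((u-\tfrac12)S(u)\big)^{[r]}.$$
This is a series over $Y^-(M)$ that does not depend on $K$. By Proposition 7, its odd coefficients are killed by $\psi$ for every even $K$. By Corollary 3 they are zero.

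Suppose that $\pi_jL^{[r]}/P_r=\beta_j(u)\Phi_{r,j}(u)$ is a polynomial in some quotient of $B$. Then so is $\beta_j(-u)\Phi_{r,j}(u)$. The polynomials $\beta_j(u)$ and $\beta_j(-u)$ are coprime, so $\Phi_{r,j}$ is a polynomial. The converse is clear.

Hence the relations of Theorem 1 are equivalent to polynomiality of the $L^{[r]}/P_r$. For $r=1$ this says that $L$ is a polynomial. Relation (2) then becomes the stated form of $L$. ∎

## 7. Proof of Theorem 4

Write $A'=A\oplus A^-$, where $O(V)$ acts on $A^-$ by the determinant. The element $p$ lies in $A^-$ and is central in $A'$. Define $J=pA^-=A\cap pA'$. This is an ideal of $A$, and $A'=A\oplus p^{-1}J$.

The symbol of $p$ is a multiple of the irreducible polynomial $\operatorname{Pf}d$. So $\operatorname{gr}(A'/pA')$ embeds in the domain $S(\mathfrak g_E)/(\operatorname{Pf}d)$, and $A'/pA'$ is a domain. It follows that an element $a\in A$ lies in $J$ if and only if $a^2\in P(0)A$.

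**The listed elements lie in $J$.** Let $M\ge2$, and let $V''$ be the span of $V$ and the first two basis vectors of $W$. By (6) and (F4), the expression (4) equals $\frac{u+1}uP(u)P_{V''}(u)$. Take residues at $u=0$, using Step 1 of the orthogonal case in Section 4. This gives
$$\tfrac14\big(L_{12}(\tfrac12)-L_{21}(\tfrac12)\big)^2=P(0)P_{V''}(0).$$
The same holds for every pair of indices. So the coefficients of $\alpha(\frac12)$, formed from $L$, lie in $J$.

Formula (9) with $V'=V$ and $u=j/2$ reads
$$P(1)\cdots P(j-1)\;e^j\Phi_{j,j}(j/2)=\alpha(j-\tfrac12)\cdots\alpha(\tfrac12).$$
For $i\ne0$, the symbol of $P(i)-P(0)$ is $i^2\bar z_{K/2-1}$, where $z_0=1$. It is nonzero at a semisimple $d$ of rank $K-2$, so it is not divisible by $\operatorname{Pf}d$. Thus $P(i)\notin pA'$. Since $A'/pA'$ is a domain and $e^j$ is injective on $\pi_j\Lambda^{j,j}$, the coefficients of $\Phi_{j,j}(j/2)$ lie in $J$.

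**They generate $J$.** Apply the first fundamental theorem for $SO(V)$, and polarize as in Section 5. This shows that $\operatorname{gr}A^-$ is generated over $\operatorname{gr}A$ by the elements
$$Q(d)^{\wedge n}\wedge v_1\wedge\dots\wedge v_{2s}\in\textstyle\bigwedge^KV\cong\mathbb C,\qquad 2n+2s=K.$$
Here each $v_a$ has the form $d^kc_i$, and $Q(x)=x\prod_\nu(x_\nu^2-x^2)$ is generic of large degree. For invertible $d$, such an element is a constant times
$$\operatorname{Pf}Q(d)\cdot\operatorname{Pf}\big[\langle v_a,Q(d)^{-1}v_b\rangle\big],\qquad\text{where }\operatorname{Pf}Q(d)=\pm\operatorname{Pf}d\,\prod_\nu\bar P(x_\nu).$$

Expand in partial fractions, as for (12). The poles $\pm x_\nu$ give factors $\sum_r\Delta_r(x_\nu;\xi^\nu,\eta^\nu)$. Their coefficients lie in $R(V)$, because the $\Delta_r$ are polynomials there by Section 6. The pole at $0$ gives a factor
$$\operatorname{Pf}d\cdot\exp\Big(\text{const}\cdot\sum m_{il}(0)\xi^0_i\xi^0_l\Big),\qquad m_{il}(0)=-\langle c_i,d^{-1}c_l\rangle.$$

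Therefore $\operatorname{gr}J=\operatorname{Pf}d\cdot\operatorname{gr}A^-$ is generated by the coefficients of $\bar P(0)\big(\sum m_{il}(0)\xi_i\xi_l\big)^j$ for $0\le j\le M/2$. By a triangular change, it is also generated by the coefficients of
$$\bar P(0)\Big(\sum(\mathbf a+m(0))_{il}\,\xi_i\xi_l\Big)^j,\qquad0\le j\le M/2.$$
By (13), these are the symbols of $P(0)$ and of the $e^j\Phi_{j,j}(j/2)$. So those elements generate $J$. ∎
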